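# The Small-Ball Threshold for Gaussian Boson Sampling via Unitary Orbit Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $k\times2n$ standard complex Gaussian matrix. We determine how fast $k$ must grow for $\operatorname{haf}(X^{\mathsf T}X)$ to be polynomially anticoncentrated. If $k$ is at least of order $n^{4/3}/(\log n)^{1/3}$, the hafnian satisfies a quadratic small-ball bound with a polynomial coefficient, uniformly over the center. The previous sufficient order was $n^2/\log n$. If $k$ is of smaller order than $n^{4/3}/(\log n)^{1/3}$, the hafnian is superpolynomially smaller than its root mean square with probability tending to one. The fourth-moment criterion, whose boundary is $n^2/\log n$, therefore does not locate the small-ball transition. The proof averages over the unitary orbit of $X$, finds the transition in this average, and shows that the conditional variance of the hafnian concentrates along the orbit.

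## 1. Introduction

Hardness arguments for approximate sampling turn an additive estimate of an output probability into a relative one. This step needs a bound on how often the probability is very small [1]. For Gaussian boson sampling (GBS) [2] with $k$ squeezed inputs and $2n$ detected photons, the Gaussian model of the amplitude is $H_{k,n}=\operatorname{haf}(X^{\mathsf T}X)$. Write $\sigma_{k,n}^2=\mathbb E|H_{k,n}|^2$. Zhao [3] proved that, for $k\ge4n$,
$$
\sup_{z\in\mathbb C}\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le B_{k,n}\varepsilon^2 .
\tag{1.1}
$$
The coefficient is explicit, and $B_{k,n}\sim2\sqrt{n/\pi}\,e^{3n^2/k}$ when $k\gg n^{3/2}$. It is polynomial when $n^2/k=O(\log n)$. The necessary and sufficient growth condition was left open [3, Sec. 8].

We show that this condition is $n^4/k^3=O(\log n)$. Under it, (1.1) holds with a polynomial coefficient and the same power $\varepsilon^2$. When it fails, even an inverse polynomial chance of an inverse polynomial normalized amplitude is lost.

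The bound (1.1) builds on Koehler and Leung's proof of permanent anticoncentration [4]. Related results cover symmetric Gaussian hafnians [3, 5] and real Gram hafnians [6]. Ehrenberg et al. [7] initiated the study of the ratio $\sigma_{k,n}^4/\mathbb E|H_{k,n}|^4$. Zhao [8] and Shou et al. [9] proved that it is at least inverse polynomial exactly when $n^2/k=O(\log n)$. Our theorem shows that anticoncentration persists far below this boundary. In the other direction, [3, App. E] gives an exponential lower bound on an inverse moment for $2\le k\le n/3$, which does not decide the question at inverse polynomial radii.

The main difficulty is that the fourth moment is superpolynomial in the new range. We avoid it by conditioning on the orbit $\{XU:U\in\mathrm U(2n)\}$. Several tools come from elsewhere:

- Two-copy representation theory was applied to boson sampling moments in [10, 11, 12].
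- The orbit average is a spherical partition function, and its transition is of the kind known for the spherical spin glass [13]. A replica treatment of permanent and hafnian moments appears in [14].
- Deriving lower tails from Ehrhard's inequality [15] follows Paouris and Valettas [16] and Chen [17].
- We extend tail bounds to all radii by Berndtsson's complex Prékopa theorem [18], much as the Gaussian (B) theorem is used in [19].

The results concern ideal collision-free GBS with equal squeezing. They make no claim about average-case hardness.

## 2. Physical setting and Gaussian reference

A Haar random interferometer $U\in\mathrm U(M)$ acts on $M$ modes, of which $k$ carry equally squeezed vacuum. The amplitude for one photon in each mode of a set $I$ of size $N=2n$ is proportional to $\operatorname{haf}(U_{I,[k]}U_{I,[k]}^{\mathsf T})$. The Gaussian reference replaces $\sqrt M\,U_{I,[k]}^{\mathsf T}$ by a matrix $X\in\mathbb C^{k\times N}$ with independent $\mathcal{CN}(0,1)$ entries. Its exact scale is [7]
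$$
\sigma_{k,n}^2=(2n-1)!!\prod_{q=0}^{n-1}(k+2q).
\tag{2.1}
$$
Given the first $N-1$ columns, $H_{k,n}$ is a circular Gaussian. Call its variance $V_n$, and put $\Lambda_{k,n}=\sigma_{k,n}^2\,\mathbb EV_n^{-1}$. Bounding the conditional density by $(\pi V_n)^{-1}$ gives, as in [3],
$$
\sup_{z\in\mathbb C}\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le\Lambda_{k,n}\varepsilon^2 .
\tag{2.2}
$$

### 2.1 Main results

**Theorem 2.1 (Quadratic anticoncentration down to the threshold).** *For every $D>0$ there are $C_D$ and $n_D$ with the following property. If $n\ge n_D$ and*
$$
n^4\le Dk^3\log n,
\tag{2.3}
$$
*then $\Lambda_{k,n}\le n^{C_D}$. Hence, for all $z\in\mathbb C$ and $\varepsilon\ge0$,*
$$
\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le\min\{1,n^{C_D}\varepsilon^2\}.
\tag{2.4}
$$

*Proof.* See Section 7. ∎

**Theorem 2.2 (Collapse below the threshold).** *There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$ and $k\ge1$,*
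$$
\mathbb E\left|\frac{H_{k,n}}{\sigma_{k,n}}\right|^{2/3}\le n^C\exp\Big(-\frac1{400}\min\Big\{n,\frac{n^4}{k^3}\Big\}\Big).
$$

*Proof.* See Section 4.4. ∎

**Corollary 2.3 (The small-ball transition).** *For a sequence of positive integers $k_n$, the following are equivalent.*

1. *$n^4/k_n^3=O(\log n)$.*
2. *$\Lambda_{k_n,n}\le n^{O(1)}$ for large $n$.*
3. *For each $A>0$ there is $\gamma>0$ such that $\sup_z\mathbb P\{|H_{k_n,n}-z|\le n^{-\gamma}\sigma_{k_n,n}\}\le n^{-A}$ for large $n$.*
4. *There is $\gamma>0$ such that $\mathbb P\{|H_{k_n,n}|\ge n^{-\gamma}\sigma_{k_n,n}\}\ge n^{-\gamma}$ for large $n$.*

*Proof.* Theorem 2.1 gives 1⇒2, Eq. (2.2) gives 2⇒3, and 3⇒4 is immediate. Under 4, the moment in Theorem 2.2 is at least $n^{-5\gamma/3}$, which forces 1. ∎

Property 3 is the one posed in [3, Sec. 8].

**Corollary 2.4 (Perturbations and finite interferometers).** *Assume (2.3) and let $n$ be large. Then (2.4) also holds for $\operatorname{haf}((X+\Delta)^{\mathsf T}(X+\Delta))$, where $\Delta$ is any random matrix independent of $X$. If $k\le M$, then*
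$$
\mathbb P_U\{|\operatorname{haf}(MU_{I,[k]}U_{I,[k]}^{\mathsf T})-z|\le\varepsilon\sigma_{k,n}\}\le n^{C_D}\varepsilon^2+C_*N^2/M,
$$
*with an absolute constant $C_*$.*

*Proof.* By [3, App. D], each disk probability of the perturbed hafnian is at most the probability of the centered disk of the same radius for $H_{k,n}$. By [20], the total variation distance between $MU_{I,[k]}U_{I,[k]}^{\mathsf T}$ and $X^{\mathsf T}X$ is at most $C_*N^2/M$. Apply Theorem 2.1. ∎

### 2.2 Proof strategy

The orbit average of $|H_{k,n}|^2$ is proportional to the term $h_n$ of a random sequence $(h_m)$ that is log-concave up to polynomial factors. The sequence $\log\mathbb Eh_m$ has an inflection point. For $k\ge n$, this point lies at distance of order $n^2/k$ below $n$, and the third derivative there has order $n^{-2}$. A concave sequence cannot follow the convex part, and the resulting gap is $(n^2/k)^3/n^2=n^4/k^3$.

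Section 4 proves that the gap is present, and that under (2.3) it costs only a polynomial factor. Section 5 bounds fourth moments along the orbit. Section 6 uses these bounds to compare conditional variances with the orbit average.

Throughout, $n$ is large, and the required size may depend on all fixed parameters. Constants $C,c>0$ never depend on $k$. They may depend on $D$ when (2.3) is assumed, and other dependence is shown by subscripts. A quantity is *negligible* if, for each fixed $B$, it is at most $n^{-B}$ for large $n$. A statement holds *with overwhelming probability* (w.o.p.) if its failure probability is negligible.

## 3. Conditional variances of the Gaussian hafnian

### 3.1 The column martingale

Let $x_1,x_2,\dots$ be independent $\mathcal{CN}(0,I_k)$ columns, and set
$$
F(x_1,\dots,x_N)=\frac{\operatorname{haf}\big((x_i^{\mathsf T}x_j)_{i,j\le N}\big)}{\sigma_{k,n}},\qquad Z_\ell=\mathbb E\big[|F|^2\mid x_1,\dots,x_{N-\ell}\big].
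$$
The form $F$ is symmetric and linear in each column. We have $Z_0=|F|^2$ and $\Lambda_{k,n}=\mathbb EZ_1^{-1}$, and every $Z_\ell$ is positive almost surely.

Fixing $x_1,\dots,x_{N-\ell}$ in $F$ leaves a symmetric tensor $\psi$ of order $\ell$ with $\|\psi\|^2=Z_\ell$. For $r\le\ell$, let $R_{\ell,r}$ be the partial trace of $\psi\psi^*$ over $\ell-r$ factors. As a form in two $r$-tuples of columns,
$$
R_{\ell,r}(u;v)=\mathbb E_y\big[F(x_1,\dots,x_{N-\ell},u,y)\,\overline{F(x_1,\dots,x_{N-\ell},v,y)}\big],
$$
where $y$ consists of $\ell-r$ fresh columns. It is positive semidefinite with trace $Z_\ell$, and
$$
R_{\ell,r}=\mathbb E[R_{\ell',r}\mid x_1,\dots,x_{N-\ell}]\qquad(r\le\ell'\le\ell).
\tag{3.1}
$$
With $\|\cdot\|$ the Hilbert–Schmidt norm, put $\alpha_{\ell,r}=\|R_{\ell,r}\|/Z_\ell\le1$.

We often use Gaussian hypercontractivity [21]: a polynomial $f$ of degree $q$ satisfies $\|f\|_p\le(p-1)^{q/2}\|f\|_2$ for $p\ge2$. For fixed $q$ and $\epsilon>0$, it follows that $\|f\|_2\le C_q\|f\|_1$ and that $|f|\le n^\epsilon\|f\|_1$ w.o.p.

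**Lemma 3.1 (One column).** *Let $\xi=Z_{\ell-1}/Z_\ell$ and $\alpha=\alpha_{\ell,1}$. Conditionally on $x_1,\dots,x_{N-\ell}$,*
$$
\mathbb E\xi^{-t}\le\Gamma(1-t)\quad(0<t<1),\qquad \mathbb E\xi^{\pm\tau}\le e^{2\tau^2\alpha^2}\quad(\tau\in\mathbb N,\ \tau\alpha\le\tfrac12).
$$

*Proof.* Diagonalizing $R_{\ell,1}$ gives $\xi=\sum\lambda_iE_i$, with independent standard exponentials $E_i$, $\sum\lambda_i=1$ and $\sum\lambda_i^2=\alpha^2$. Thus $\mathbb E\xi^\tau\le\mathbb Ee^{\tau(\xi-1)}\le e^{\tau^2\alpha^2}$. By Jensen's inequality,
$$
\mathbb Ee^{-u\xi}=\exp\Big(-\int_0^u\sum_i\frac{\lambda_i}{1+v\lambda_i}\,dv\Big)\le(1+u\alpha^2)^{-1/\alpha^2}\le(1+u)^{-1}.
$$
Integrate against $u^{t-1}/\Gamma(t)$. The last bound gives $\Gamma(1-t)$. For $t=\tau$, the middle bound gives $\prod_{i\le\tau}(1-i\alpha^2)^{-1}\le e^{2\tau^2\alpha^2}$. ∎

**Lemma 3.2 (From many factors to few).** *If $r$ is even, $2\le r\le\ell$ and $i\in\{1,2\}$, then*
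$$
\alpha_{\ell,i}\le\alpha_{\ell,r}^{\,i/r}+2r/\ell .
$$

*Proof.* Put $\rho_s=R_{\ell,s}/Z_\ell$, $\alpha=\alpha_{\ell,i}$, $L=\lfloor\ell/i\rfloor$ and $j=r/i$. Expand $\psi/\|\psi\|$ in an orthonormal product basis that uses an eigenbasis of $\rho_i$ on each of $L$ disjoint blocks of $i$ factors. The squared moduli of the coefficients form a probability law. Let $\lambda_b$ be the eigenvalue selected in block $b$.

The $\lambda_b$ are exchangeable, lie in $[0,\alpha]$, and have mean $\alpha^2$. Also
$$
\mathbb E\lambda_1\cdots\lambda_j=\operatorname{tr}(\rho_r\rho_i^{\otimes j})\le\alpha_{\ell,r}\alpha^j .
$$
The sum of $\lambda_{b_1}\cdots\lambda_{b_j}$ over distinct ordered indices is at least $(\sum_b\lambda_b-j\alpha)_+^j$. Jensen's inequality therefore gives $L^j\alpha_{\ell,r}\alpha^j\ge(L\alpha^2-j\alpha)_+^j$. Take $j$th roots and use $j/L\le2r/\ell$. ∎

### 3.2 From one radius to all radii

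Berndtsson's theorem [18, Theorem 1.2] includes the following statement. Let $\Omega\subset\mathbb C\times\mathbb C^q$ be a pseudoconvex domain whose slices $\Omega_w$ are connected, contain $0$, and are invariant under $x\mapsto e^{i\theta}x$. Then $-\log\int_{\Omega_w}e^{-\|x\|^2}dx$ is subharmonic in $w$.

**Lemma 3.3 (Tail extension).** *Let $Q=\|P(x)\|^2$, where $x$ is a standard complex Gaussian vector and $P$ is a homogeneous holomorphic polynomial map of positive degree. Suppose that $\mathbb EQ=1$ and that*
$$
\mathbb P\{Q<\epsilon_0\}\le\tfrac12(\epsilon_0/2)^t
$$
*for some $t>0$ and $0<\epsilon_0<1$. Then $\mathbb EQ^{-t'}\le\frac t{t-t'}\,\epsilon_0^{-t'}$ for $0<t'<t$.*

*Proof.* The domain $\{(w,x):\|e^{-w/2}P(x)\|^2<1\}$ satisfies Berndtsson's hypotheses, and its slices depend only on $\operatorname{Re}w$. Hence $\log\mathbb P\{Q<e^w\}$ is concave for real $w$. Since $\mathbb P\{Q<2\}\ge\frac12$, its chord between $\log\epsilon_0$ and $\log2$ has slope at least $t$. So $\mathbb P\{Q<\epsilon\}\le\epsilon^t$ for all $\epsilon\le\epsilon_0$. Integrate this tail. ∎

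## 4. The orbit average

### 4.1 An almost log-concave sequence

Section 5 needs a few extra columns. We therefore take
$$
X=[x_1,\dots,x_d],\qquad S=X^{\mathsf T}X,\qquad N\le d\le N+n^{0.6},
$$
and all estimates are uniform in $d$. Write $\mathbb E_{\mathrm U}$ and $\mathbb P_{\mathrm U}$ for averaging over $X\mapsto XU$, with $U$ Haar in $\mathrm U(d)$. This is conditional expectation given the orbit.

Give holomorphic polynomials the norm $\|f\|^2=\mathbb E|f(\zeta)|^2$, with $\zeta$ standard complex Gaussian. Homogeneous polynomials of degree $j$ on $\mathbb C^d$ form an irreducible $\mathrm U(d)$-module of dimension $\mathcal N_j=\binom{d+j-1}j$. Define
$$
\Psi_m(\zeta)=\frac{(\zeta^{\mathsf T}S\zeta/2)^m}{m!},\qquad h_m=\|\Psi_m\|^2,\qquad a_m=\frac{h_m}{\mathbb Eh_m}.
$$
For an $N$-set $I\subset[d]$, let $F_I$ be $F$ evaluated on the columns in $I$. The monomial $\zeta_I=\prod_{i\in I}\zeta_i$ is a unit vector, and its coefficient in $\Psi_n$ is $\sigma_{k,n}F_I$. Schur's lemma and $\mathbb E|F_I|^2=1$ give
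$$
\mathbb E_{\mathrm U}|F_I|^2=\frac{h_n}{\sigma_{k,n}^2\mathcal N_N}=a_n .
\tag{4.1}
$$

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $S^*S$, and let $(x)_m$ denote the rising factorial. Then
$$
\sum_mh_mz^m=\prod_i(1-z\lambda_i)^{-1/2},\qquad \mathbb Eh_m=\frac{(d)_{2m}(k/2)_m}{m!}.
\tag{4.2}
$$
The first identity follows from the Takagi factorization of $S$. For the second, note that $X\zeta$ has the law of $\|\zeta\|y$ with $y\sim\mathcal{CN}(0,I_k)$. Now use $\mathbb E\|\zeta\|^{4m}=(d)_{2m}$ and the first identity for the matrix $I_k$.

Put
$$
\Phi_0(u)=\int_0^u\log\frac{(d+2v)^2}{v}\,dv,\qquad\Phi(u)=\Phi_0(u)+\int_0^u\log(k/2+v)\,dv .
$$
Comparing sums with integrals gives, uniformly for $k\ge1$ and $0\le m\le2n$,
$$
\log\frac{(d)_{2m}}{m!}=\Phi_0(m)+O(\log n),\qquad\log\mathbb Eh_m=\Phi(m)+O(\log n).
\tag{4.3}
$$
The second derivatives are
$$
\Phi_0''(u)=\frac{2}{d/2+u}-\frac1u=\frac{2u-d}{u(d+2u)},\qquad\Phi''(u)=\Phi_0''(u)+\frac1{k/2+u}.
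\tag{4.4}
$$

**Lemma 4.1 (Approximate log-concavity).** *Let $0\le m_0<m_1<m_2\le2n$ be integers with $m_1=\theta m_0+(1-\theta)m_2$. Then*
$$
h_{m_0}^\theta h_{m_2}^{1-\theta}\le(4n+1)h_{m_1},\qquad a_{m_0}^\theta a_{m_2}^{1-\theta}\le n^Ce^{-\Delta}a_{m_1}.
$$
*Here $\Delta=\frac12(m_1-m_0)(m_2-m_1)\,\mathbb E\Phi''(u)$, where $u$ has the triangular density on $[m_0,m_2]$ with mode $m_1$. Its mean is $(m_0+m_1+m_2)/3$.*

*Proof.* Let $\tilde h_m=[z^m]\prod_{i\text{ odd}}(1-z\lambda_i)^{-1}$. This convolution of geometric sequences is log-concave. Coefficientwise,
$$
\prod_i(1-z\lambda_i)^{-1/2}\le\prod_{i\text{ odd}}(1-z\lambda_i)^{-1}\le(1-z\lambda_1)^{-1}\prod_{i\ge2}(1-z\lambda_i)^{-1/2}.
$$
Since $4^{-j}\binom{2j}j\ge1/(2j+1)$, we obtain $h_m\le\tilde h_m\le(2m+1)h_m$. This proves the first inequality. The second follows from (4.3), because Taylor's formula gives $\theta\Phi(m_0)+(1-\theta)\Phi(m_2)-\Phi(m_1)=\Delta$. ∎

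### 4.2 Two copies

The group $\mathrm{SU}(2)$ acts unitarily on polynomials in $(\zeta,\zeta')\in\mathbb C^d\times\mathbb C^d$ by mixing the two vectors. Bidegree $(p,q)$ has weight $(p-q)/2$. Let $\Pi_J$ be the projection onto spin $J$. It preserves bidegree and commutes with linear substitutions applied to both vectors.

**Lemma 4.2 (Spin components).** *The vector $\Psi_m\otimes\Psi_m$ has only spins $J=2j$ with $0\le j\le m$. For these,*
$$
\|\Pi_{2j}(\Psi_m\otimes\Psi_m)\|^2\le(4j+1)\,h_{m+j}h_{m-j},
$$
$$
\mathbb E\|\Pi_{2j}(\Psi_m\otimes\Psi_m)\|^2\le(4j+1)\,\mathbb Eh_{m+j}\,\mathbb Eh_{m-j}.
$$

*Proof.* The polynomial $\Xi=\sum_{|j|\le m}\Psi_{m+j}\otimes\Psi_{m-j}$ is a multiple of $(\zeta^{\mathsf T}S\zeta+\zeta'^{\mathsf T}S\zeta')^{2m}$, so it is $\mathrm{SO}(2)$-invariant. Realize integer spin $J$ on binary forms of degree $2J$. Its $\mathrm{SO}(2)$-fixed line is spanned by $(z_1^2+z_2^2)^J$, which has squared norm $4^JJ!^2$. The highest weight term $z_1^{2J}$ carries the fraction $4^{-J}\binom{2J}J\ge1/(2J+1)$ of this.

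Hence $\|\Pi_J\Xi\|^2$ is at most $2J+1$ times the squared norm of its weight $J$ part. That part vanishes unless $J=2j$ with $j\le m$. Since $\Pi_J(\Psi_m\otimes\Psi_m)$ is the weight zero part of $\Pi_J\Xi$,
$$
\|\Pi_{2j}(\Psi_m\otimes\Psi_m)\|^2\le(4j+1)\|\Pi_{2j}(\Psi_{m+j}\otimes\Psi_{m-j})\|^2 .
$$
This gives the first bound.

For the second, write $\Psi_{m+j}\otimes\Psi_{m-j}=f(X\zeta,X\zeta')$, where $f$ is a fixed polynomial on $\mathbb C^k\times\mathbb C^k$. Its component $f_*=\Pi_{2j}f$ is a highest weight vector, so $f_*(y,y'+cy)=f_*(y,y')$ for every scalar $c$. We may therefore replace $\zeta'$ by its component orthogonal to $\zeta$. The squared lengths of the two vectors are then independent Gamma variables with shapes $d$ and $d-1$. Thus
$$
\mathbb E|f_*(X\zeta,X\zeta')|^2=(d)_{2m+2j}(d-1)_{2m-2j}\|f_*\|^2\le(d)_{2m+2j}(d)_{2m-2j}\|f\|^2 .
$$
The right side equals $\mathbb Eh_{m+j}\mathbb Eh_{m-j}$. ∎

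### 4.3 Positive and negative moments

**Lemma 4.3 (Moment reversal).** *Fix $1<p\le2$, $0<t<p$ and $C_1$. Suppose that $k\ge2$, $\sqrt n/5\le m\le n$ and $\mathbb Ea_m^p\le n^{C_1}$. Then $\mathbb Ea_m^{-t}\le n^{C}$, where $C$ depends only on $p,t,C_1$.*

*Proof.* See Appendix A. ∎

**Corollary 4.4 (Below the inflection point).** *If $k\ge2$, $\sqrt n/5\le m\le n$ and $\Phi''(m)\le0$, then $\mathbb Ea_m^2\le n^C$ and $\mathbb Ea_m^{-1}\le n^C$, with $C$ absolute.*

*Proof.* For $\beta\ge0$ and $0\le w<m$,
$$
\frac1{\beta+m+w}+\frac1{\beta+m-w}\le\frac{2}{(\beta+m)(1-w^2/m^2)},
$$
with equality when $\beta=0$. By (4.4),
$$
\Phi''(m+w)+\Phi''(m-w)\le\frac{2\Phi''(m)}{1-w^2/m^2}\le0 .
$$
So $\Phi(m+j)+\Phi(m-j)\le2\Phi(m)$ for $0\le j\le m$. Sum the second bound of Lemma 4.2 over $j$ and use (4.3) to get $\mathbb Ea_m^2\le n^C$. Lemma 4.3 gives the inverse moment. ∎

**Proposition 4.5 (Moments of the orbit average).** *Under (2.3), $\mathbb Ea_n^{8/7}\le n^C$ and $\mathbb Ea_n^{-9/8}\le n^C$.*

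*Proof.* Let $b=\lceil4n^{2/3}(D\log n)^{1/3}\rceil$, so that $b\ge4n^2/k$. For $u\le n-b$, Eq. (4.4) and $d\ge2n$ give $\Phi''(u)\le-b/(2n^2)+2/k\le0$. Hence Corollary 4.4 applies at $n-b$ and at $n-5b$.

On $[n-5b,n]$ we have $|\Phi''|\le Cb/n^2$. Lemma 4.1 for the points $n-5b,\ n-b,\ n$ therefore has $|\Delta|\le Cb^3/n^2=O(\log n)$, and it gives
$$
a_n\le n^Ca_{n-b}^{5/4}\,a_{n-5b}^{-1/4}.
$$
By Hölder's inequality,
$$
\mathbb Ea_n^{8/7}\le n^C(\mathbb Ea_{n-b}^2)^{5/7}(\mathbb Ea_{n-5b}^{-1})^{2/7}\le n^C.
$$
Apply Lemma 4.3 with $p=8/7$ and $t=9/8$. ∎

### 4.4 Proof of Theorem 2.2

If $k=1$, then $F=\prod_jx_j$ and $\mathbb E|F|^{2/3}=\Gamma(4/3)^{2n}\le e^{-n/5}$.

Let $k\ge2$ and $d=N$. Let $u_*$ be the positive root of $4u^2+ku=kn$. Then $\sqrt n/4\le u_*<n$, and
$$
n-u_*=\frac{4u_*^2}k\ge\min\Big\{\frac n2,\frac{n^2}k\Big\},\qquad
\Phi''(u)=\frac{(u-u_*)(k+4u+4u_*)}{u(n+u)(k+2u)} .
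$$
In particular $\Phi''(u)\ge(u-u_*)/(2n^2)$ on $[u_*,n]$, and $|\Phi''|\le C/n$ on $[u_*-2,u_*]$.

Choose an integer $b\ge1$ with $n-2b\in(u_*-2,u_*]$, and apply Lemma 4.1 to the points $n-2b,\ n-b,\ n$. The triangular law has mean $n-b\ge u_*+b-2$, and it gives mass at most $4/b^2$ to $\{u<u_*\}$. Hence
$$
\Delta\ge\frac{b^3}{4n^2}-2\ge\frac1{256}\min\Big\{n,\frac{n^4}{k^3}\Big\}-2 .
$$
The lemma gives $a_n^{1/3}\le n^Ce^{-2\Delta/3}a_{n-b}^{2/3}a_{n-2b}^{-1/3}$. By (4.1), Jensen's inequality and Hölder's inequality,
$$
\mathbb E|F|^{2/3}\le\mathbb Ea_n^{1/3}\le n^Ce^{-2\Delta/3}(\mathbb Ea_{n-b})^{2/3}(\mathbb Ea_{n-2b}^{-1})^{1/3}.
$$
The first expectation on the right is one, and the second is at most $n^C$ by Corollary 4.4. ∎

## 5. Fourth moments along the orbit

From now on we assume (2.3). Define the orbit-invariant event
$$
\mathcal G=\{a_m\le e^{\log^2n}\text{ for all }0\le m\le2n\}\cap\{a_n\ge e^{-\log^2n}\}.
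$$
By Markov's inequality and Proposition 4.5, $\mathbb P(\mathcal G^c)$ is negligible. By Hölder's inequality and the bound on $\mathbb Ea_n^{8/7}$, so is $\mathbb E[a_n\mathbf 1_{\mathcal G^c}]$.

The contribution of spin $2j$ to the fourth moment will be controlled by
$$
w_j=\frac{h_{n+j}h_{n-j}}{h_n^2}\exp\{2\Phi_0(n)-\Phi_0(n+j)-\Phi_0(n-j)\},\qquad0\le j\le n.
$$

**Lemma 5.1 (Spin cutoff).** *On $\mathcal G$, we have $w_j\le n^C$ for $j\le n^{0.7}$ and $w_j\le e^{-cn^{0.1}}$ for $j>n^{0.7}$.*

*Proof.* For $|v|\le n^{0.7}$, Eq. (4.4) gives
$$
\Phi_0''(n+v)+\Phi_0''(n-v)=2\Phi_0''(n)+O(v^2/n^3)=O(n^{-1.4}).
$$
So the exponential in $w_j$ is bounded when $j\le n^{0.7}$. Lemma 4.1 bounds the other factor.

Let $j>n^{0.7}$. Since $0\le\Phi''-\Phi_0''\le2/k$, Eq. (4.3) gives
$$
w_j\le n^Ce^{2j^2/k}\,a_{n+j}a_{n-j}/a_n^2 .
$$
For $0\le v\le n$ we have $\Phi''(n+v)\ge v/(7n^2)-n^{-1.4}$. Thus Lemma 4.1 for the points $n,\ n+\lfloor j/2\rfloor,\ n+j$ has $\Delta\ge cj^3/n^2$. On $\mathcal G$ it yields $a_{n+j}\le\exp(C\log^2n-cj^3/n^2)$. Therefore
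$$
w_j\le\exp\big(C\log^2n+2j^2/k-cj^3/n^2\big).
$$
The last term dominates, because $j/n^2\ge n^{-1.3}$ while $1/k\le Cn^{-4/3}(\log n)^{1/3}$. ∎

Let $\mathsf R_\theta$ be the substitution
$$
(\zeta,\zeta')\mapsto\big(\zeta\cos\tfrac\theta2+\zeta'\sin\tfrac\theta2,\ -\zeta\sin\tfrac\theta2+\zeta'\cos\tfrac\theta2\big).
$$
To a finite linear combination $Y=\sum c_{I_1I_2I_3I_4}F_{I_1}F_{I_2}\overline{F_{I_3}F_{I_4}}$ with real coefficients, attach the kernel
$$
K(\cos\theta)=\sum c_{I_1I_2I_3I_4}\langle\zeta_{I_3}\zeta'_{I_4},\mathsf R_\theta\,\zeta_{I_1}\zeta'_{I_2}\rangle .
$$
Let $P_J$ be the Legendre polynomial, and put $\bar g_j=n!^2/((n+j)!\,(n-j)!)$.

**Lemma 5.2 (Legendre formula).**
$$
|\mathbb E_{\mathrm U}Y|\le n^Ca_n^2\sum_{j=0}^n\frac{w_j}{\bar g_j}\Big|\int_{-1}^1K(v)P_{2j}(v)\,dv\Big| .
$$

*Proof.* By $(\mathrm{GL}_d,\mathrm{GL}_2)$ duality [22], the spin $J$ part of bidegree $(N,N)$ is the irreducible $\mathrm U(d)$-module of highest weight $(N+J,N-J)$. These modules are pairwise inequivalent, and their dimensions are
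$$
\delta_J=\mathcal N_{N+J}\mathcal N_{N-J}\,\frac{(d-1)(2J+1)}{(N+J+1)(d+N-J-1)}\ge\frac{\mathcal N_{N+J}\mathcal N_{N-J}}{Cn}.
$$
For vectors $f,f'$ of weight zero, $\langle f,\mathsf R_\theta f'\rangle=\sum_JP_J(\cos\theta)\langle f,\Pi_Jf'\rangle$. Schur's lemma and Legendre orthogonality give
$$
\mathbb E_{\mathrm U}Y=\sigma_{k,n}^{-4}\sum_J\frac{\|\Pi_J(\Psi_n\otimes\Psi_n)\|^2}{\delta_J}\,\frac{2J+1}2\int_{-1}^1KP_J .
$$
Insert $\sigma_{k,n}^{-2}=a_n\mathcal N_N/h_n$ from (4.1), and use Lemma 4.2. Since $\mathcal N_{2m}\,m!=\binom{2m}m^{-1}(d)_{2m}/m!$, Eq. (4.3) gives
$$
\frac{\mathcal N_N^2\,\bar g_j}{\mathcal N_{N+2j}\mathcal N_{N-2j}}\le n^C\exp\{2\Phi_0(n)-\Phi_0(n+j)-\Phi_0(n-j)\}.
$$
This proves the lemma. ∎

We evaluate the integrals with the classical formula
$$
g_j(s):=\int_0^1v^sP_{2j}(v)\,dv=\frac1{s+1}\prod_{i=0}^{j-1}\frac{s-2i}{s+2i+3}.
\tag{5.1}
$$
For even integers $0\le s\le N$, it gives $0\le g_j(s)\le\bar g_j$.

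**Proposition 5.3 (Orbit fourth moment and reduced norms).**

*(a) On $\mathcal G$, $\mathbb E_{\mathrm U}|F|^4\le n^Ca_n^2$.*

*(b) For each sufficiently large fixed $r$, $\mathbb E\|R_{\ell,r}\|\le n^{-0.29r}$ for all $2r\le\ell\le N$.*

*Proof.* Kernels factor over the coordinates. Put $v=\cos\theta$. A coordinate occupied in both copies contributes $v$. A singly occupied coordinate contributes $\cos\frac\theta2$ if it stays in its copy. If it changes copy, it contributes $\pm\sin\frac\theta2$, with opposite signs for the two directions.

For (a), the kernel is $v^N$. Apply Lemmas 5.1 and 5.2.

For (b), Eq. (3.1) and Jensen's inequality reduce the claim to $\ell=2r$. Put $L=\lfloor n^{0.6}/r\rfloor$ and $d=N+rL$. Divide the columns into a set $A$ of size $N-2r$, two sets $Y_1,Y_2$ of size $r$, and $r$ blocks of size $L$. For $\iota\in[L]^r$, let $Y_\iota$ consist of column $\iota_b$ from each block $b$. Define
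$$
T=L^{-r}\sum_\iota F(A,Y_1,Y_\iota)\,\overline{F(A,Y_2,Y_\iota)} .
$$
Then $\mathbb E[T\mid A,Y_1,Y_2]=R_{2r,r}(Y_1;Y_2)$. Given $A$, this is a polynomial of degree $2r$ with $L^2$ norm $\|R_{2r,r}\|$. Hence
$$
\mathbb E\|R_{2r,r}\|\le C_r\,\mathbb E|T| .
\tag{5.2}
$$

Expand $|T|^2$ as a sum over $\iota,\iota'$, with
$$
I_1=AY_1Y_\iota,\quad I_2=AY_2Y_{\iota'},\quad I_3=AY_1Y_{\iota'},\quad I_4=AY_2Y_\iota .
$$
The set $A$ contributes $v^{N-2r}$, and $Y_1,Y_2$ contribute $((1+v)/2)^r$. Block $b$ contributes $v$ if $\iota_b=\iota'_b$, and $-(1-v)/2$ otherwise. Averaging over $\iota,\iota'$ gives
$$
K(v)=4^{-r}v^{N-2r}\Big[\frac{(1+v)^2}L+v^2-1\Big]^r .
$$
This polynomial has degree $N$, and the absolute values of its coefficients sum to at most one. So $|\int KP_{2j}|\le2\bar g_j$ for every $j$.

For $j\le n^{0.7}$ we need a better bound. The even part of $K$ is a combination, with coefficients of total size at most $C_r$, of the polynomials
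$$
L^{i-r}v^s(v^2-1)^i,\qquad0\le i\le r,\quad N-2r\le s\le N-2i .
$$
The integral of $v^s(v^2-1)^iP_{2j}$ over $[0,1]$ is an $i$th difference of $g_j$ with step two. It thus equals $2^ig_j^{(i)}(s')$ for some $s'\in[N-2r,N]$.

On the complex disk $|s-N|\le n$, the product in (5.1) gives
$$
|g_j'/g_j|\le C(1/n+j^2/n^2)\le Cn^{-0.6}.
$$
Hence $|g_j|\le Cg_j(N)$ on $|s-N|\le n^{0.6}$. Cauchy's estimate gives $|g_j^{(i)}(s')|\le C_rn^{-0.6i}\bar g_j$. Therefore $|\int KP_{2j}|\le C_rn^{-0.6r}\bar g_j$.

Lemmas 5.1 and 5.2 now give $\mathbb E_{\mathrm U}|T|^2\le C_rn^{C-0.6r}a_n^2$ on $\mathcal G$. On every orbit, $\mathbb E_{\mathrm U}|T|\le a_n$ by the Cauchy–Schwarz inequality. Thus
$$
\mathbb E|T|\le C_rn^{C-0.3r}+\mathbb E[a_n\mathbf 1_{\mathcal G^c}].
$$
The exponent $C$ does not depend on $r$, so (5.2) proves (b). ∎

**Corollary 5.4 (Spread reduced states).** *For each $B$ there is $r$ such that the following holds with probability at least $1-n^{-B}$. Every $\ell\in[2r,N]$ with $Z_\ell\ge n^{-B}$ satisfies*
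$$
\alpha_{\ell,1}\le n^{-0.28}+2r/\ell,\qquad\alpha_{\ell,2}\le n^{-0.56}+2r/\ell .
$$

*Proof.* Take $r$ large and even. By Proposition 5.3(b) and a union bound, $\|R_{\ell,r}\|\le n^{-0.285r}$ for all $\ell\in[2r,N]$, outside probability $2n^{1-0.005r}\le n^{-B}$. If also $Z_\ell\ge n^{-B}$, then $\alpha_{\ell,r}\le n^{-0.28r}$. Apply Lemma 3.2. ∎

## 6. Concentration along the orbit

In this section $d=N$. Put $\ell_*=\lfloor n^{0.53}\rfloor$ and $Z=Z_{\ell_*}$. Give $\mathrm U(N)$ the Hilbert–Schmidt metric, and let $\nabla$ denote the gradient along the orbit.

### 6.1 The orbit gradient

**Lemma 6.1 (Gradient bound).** *We have $\mathbb E[|\nabla Z|^2/Z]\le Cn^2$. For each fixed $B_0$, w.o.p. the inequality $Z\ge n^{-B_0}$ implies $|\nabla Z|\le n^{0.49}Z$.*

*Proof.* Let $\partial_{ij}$ be the holomorphic derivative in $x_j$ in the direction $x_i$. For skew-Hermitian $E$, the derivative of $Z(Xe^{sE})$ at $s=0$ is $\sum_{i,j}E_{ij}G_{ij}$, where
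$$
G_{ij}=\partial_{ij}Z-\overline{\partial_{ji}Z}.
$$
So $|\nabla Z|^2\le\sum|G_{ij}|^2$. We have $G_{ii}=0$ and $|G_{ij}|=|G_{ji}|$. Moreover $G_{ij}=0$ when both indices exceed $N-\ell_*$.

Write $Z=\|\psi\|^2$. For $j\le N-\ell_*$ and $i\ne j$, the Cauchy–Schwarz inequality gives $|\partial_{ij}Z|^2\le Z\|\psi'\|^2$, where $\psi'$ is $\psi$ with $x_j$ replaced by $x_i$. Since $\mathbb E\|\psi'\|^2\le2$, the first claim follows.

For the second claim, we first note a consequence of Section 5. Hypercontractivity gives $Z\le nZ_\ell$ w.o.p. for $\ell\in\{\ell_*+1,\ell_*+2\}$. So Corollary 5.4, with $B$ arbitrarily large, shows that w.o.p. $Z\ge n^{-B_0}$ implies
$$
\alpha_{\ell,1}\le2n^{-0.28},\qquad\alpha_{\ell,2}\le n^{-0.529},\qquad Z_\ell\le n^{0.002}Z
\tag{6.1}
$$
for these two values of $\ell$. The third bound follows from the first by Lemma 3.1, with $\tau$ arbitrarily large.

Suppose $i\ne j$ are both at most $N-\ell_*$. By exchangeability, let $x=x_i$ and $y=x_j$ be the last two of the first $N-\ell_*$ columns. With $R=R_{\ell_*+2,2}$,
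$$
Z=R(x,y;x,y),\qquad G_{ij}=R(x,x;x,y)-R(x,y;y,y).
$$
In the Wick expansion in $(x,y)$, each of the two terms of $G_{ij}$ has constant part zero and quadratic part $2R_{\ell_*+2,1}(x;y)$. The quadratic parts cancel. What remains lies in the fourth chaos and has conditional $L^2$ norm at most $C\|R\|$. Thus $|G_{ij}|\le n^{0.001}\|R\|$ w.o.p., and (6.1) gives $|G_{ij}|\le n^{-0.526}Z$.

Suppose $j\le N-\ell_*<i$. By exchangeability take $j=N-\ell_*$. Then $G_{ij}=R_{\ell_*+1,1}(x_i;x_j)$ has conditional $L^2$ norm $\|R_{\ell_*+1,1}\|$. The same argument gives $|G_{ij}|\le2n^{-0.277}Z$.

After a union bound over pairs, w.o.p. $Z\ge n^{-B_0}$ implies
$$
|\nabla Z|^2/Z^2\le N^2n^{-1.052}+8N\ell_*n^{-0.554}\le n^{0.98}. \qquad ∎
$$

**Lemma 6.2 (Orbit concentration).** *Fix $B_0$. Let $\tilde Z=\max\{Z,n^{-B_0}\}$, and let $\mu$ be its median on the orbit of $X$. Then $|\log(\tilde Z/\mu)|\le1$ w.o.p.*

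*Proof.* Buser's inequality [23] states that a compact manifold with nonnegative Ricci curvature has first nonzero Laplace eigenvalue at most $10\kappa^2$, where $\kappa$ is its Cheeger constant. The metric on $\mathrm U(N)$ is bi-invariant, so its Ricci curvature is nonnegative. Its Laplace eigenvalues are $\sum_im_i^2+\sum_{i<j}(m_i-m_j)$ for integers $m_1\ge\dots\ge m_N$, and the least nonzero one is $N$. Hence $\kappa\ge\sqrt{N/10}$. By the coarea formula,
$$
\kappa\,\mathbb E_{\mathrm U}\varphi\le\mathbb E_{\mathrm U}|\nabla\varphi|
\tag{6.2}
$$
for every Lipschitz $\varphi\ge0$ with $\mathbb P_{\mathrm U}\{\varphi>0\}\le\frac12$.

Put $f=\log(\tilde Z/\mu)$ and
$$
\epsilon=\mathbb E_{\mathrm U}\big[|\nabla f|\,\mathbf 1\{|\nabla f|>n^{0.49}\}\big].
$$
Lemma 6.1 shows that $\mathbb E|\nabla f|^2\le Cn^{B_0+2}$ and that $\mathbb P\{|\nabla f|>n^{0.49}\}$ is negligible. By the Cauchy–Schwarz inequality, $\mathbb E\epsilon$ is negligible.

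We now iterate, as in the Gromov–Milman argument [24]. Let $\delta=n^{0.49}/\kappa\le Cn^{-0.01}$ and $p(u)=\mathbb P_{\mathrm U}\{f>u\}$. For $u\ge0$, apply (6.2) to $\varphi=\min\{(f-u)_+,\delta\}$:
$$
n^{0.49}p(u+\delta)\le n^{0.49}\big(p(u)-p(u+\delta)\big)+\epsilon .
$$
So $p(u+\delta)\le(p(u)+\epsilon)/2$, and $p(1)\le2^{-\lfloor1/\delta\rfloor}+\epsilon$. The same holds for $-f$. Average over orbits. ∎

### 6.2 The last columns

**Lemma 6.3 (Descent to finitely many columns).** *For fixed $B_0,B\ge1$ there is a fixed $\ell_0$ such that*
$$
\mathbb P\{Z\ge n^{-B_0},\ |\log(Z_{\ell_0}/Z)|>\log n\}\le n^{-B}.
$$

*Proof.* Take $r$ from Corollary 5.4 with exponent $B+B_0+1$. Fix an integer $\tau\ge B+1$, and put $\ell_0=8r\tau$ and $\beta_\ell=n^{-0.28}+2r/\ell$. Then $\tau\beta_\ell\le\frac12$ for $\ell\ge\ell_0$, and $\sum_{\ell_0<\ell\le\ell_*}\beta_\ell^2\le C_r$.

Let $\ell$ decrease from $\ell_*$. Stop when $\alpha_{\ell,1}>\beta_\ell$ or $\ell=\ell_0$, and call the stopping index $\ell'$. Iterating Lemma 3.1 gives $\mathbb E(Z_{\ell'}/Z)^{\pm\tau}\le C_{r,\tau}$. So $|\log(Z_{\ell'}/Z)|\le\log n$ outside probability $2C_{r,\tau}n^{-\tau}$.

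Suppose this bound holds, $Z\ge n^{-B_0}$ and $\ell'>\ell_0$. Then $Z_{\ell'}\ge n^{-B_0-1}$ and $\alpha_{\ell',1}>\beta_{\ell'}$. By Corollary 5.4, this has probability at most $n^{-B-1}$. ∎

**Proposition 6.4 (Comparison with the orbit average).** *For each $B\ge1$ there is a fixed $\ell_0$ such that*
$$
\mathbb P\{a_n\ge n^{-B},\ Z_{\ell_0}<n^{-4}a_n\}\le n^{-B}.
$$

*Proof.* By (4.1), Proposition 5.3(a) and the Paley–Zygmund inequality, there is $C_0$ such that
$$
\mathbb P_{\mathrm U}\{|F|^2\ge a_n/2\}\ge n^{-C_0}\quad\text{on }\mathcal G .
\tag{6.3}
$$
Put $B'=B+C_0+2$ and $B_0=B+B'+3$. Take $\ell_0$ from Lemma 6.3 for $B_0$ and $B'$. Let $\mathcal E$ be the event that all of the following hold:

1. $|\log(\tilde Z/\mu)|\le1$.
2. $|F|^2\le nZ_{\ell_0}$.
3. If $Z\ge n^{-B_0}$, then $Z/n\le Z_{\ell_0}\le nZ$.
4. If $Z<n^{-B_0}$, then $|F|^2<n^{-B}/2$.

Each condition fails with probability at most $n^{-B'}$. This follows, in order, from Lemma 6.2, hypercontractivity, Lemma 6.3 and the conditional Markov inequality. So the orbits with $\mathbb P_{\mathrm U}(\mathcal E^c)\ge n^{-C_0}$ have total probability at most $4n^{-B-2}$.

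Consider any other orbit that lies in $\mathcal G$ and has $a_n\ge n^{-B}$. By (6.3), it contains a point of $\mathcal E$ with $|F|^2\ge a_n/2$. At that point, condition 4 gives $Z\ge n^{-B_0}$, and conditions 2 and 3 give $Z\ge a_n/(2n^2)$. Condition 1 then gives $\mu\ge a_n/(2en^2)$.

At every point of $\mathcal E$ in this orbit we therefore have $\tilde Z\ge a_n/(2e^2n^2)>n^{-B_0}$. Hence $Z=\tilde Z$, and condition 3 gives $Z_{\ell_0}\ge n^{-4}a_n$. The excluded events have total probability at most $\mathbb P(\mathcal G^c)+4n^{-B-2}+4n^{-B'}\le n^{-B}$. ∎

## 7. Proof of Theorem 2.1

Take $\ell_0$ from Proposition 6.4 with exponent $2B$. Together with Proposition 4.5, it gives
$$
\mathbb P\{Z_{\ell_0}<n^{-B-4}\}\le\mathbb P\{a_n<n^{-B}\}+n^{-2B}\le n^{C-9B/8}+n^{-2B}.
$$
Since $9/8>11/10$, we can fix $B$, depending only on $D$, so that the right side is at most $\frac12(n^{-B-4}/2)^{11/10}$. The variable $Z_{\ell_0}$ has mean one and is the squared norm of a homogeneous holomorphic polynomial map. Lemma 3.3 yields
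$$
\mathbb EZ_{\ell_0}^{-1}\le11\,n^{B+4}.
$$

Let $t=1-n^{-2}$, so that $\Gamma(1-t)\le n^2$. Applying Lemma 3.1 to the next $\ell_0-1$ columns gives
$$
\mathbb EZ_1^{-t}\le n^{2\ell_0}\,\mathbb EZ_{\ell_0}^{-t}\le n^C .
$$
Condition (2.3) implies $k\ge24n$ for large $n$. Appendix B then gives $\|Z_1^{-1}\|_{3/2}\le(16n^2)^n\le e^{n^2}$.

Define $\theta$ by $1=(1-\theta)/t+2\theta/3$, so that $0<\theta\le4n^{-2}$. Hölder's inequality gives
$$
\Lambda_{k,n}=\mathbb EZ_1^{-1}\le\|Z_1^{-1}\|_t^{1-\theta}\,\|Z_1^{-1}\|_{3/2}^{\theta}\le e^4n^{C}.
$$
Eq. (2.2) completes the proof. ∎

## 8. The unresolved size of the coefficient

Corollary 2.3 settles the order of the threshold, but it does not give the sharp size of $\Lambda_{k,n}$. We have not made $C_D$ or $n_D$ explicit. For $k$ of order $n^2/\log n$ or larger, the explicit coefficient of [3] remains the useful one.

Below the threshold, Theorem 2.2 and Jensen's inequality give
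$$
\log\Lambda_{k,n}\ge c\min\{n,n^4/k^3\}-C\log n .
$$
For $k\ge4n$, the upper bound from [3] is $O(n^2/k+\log n)$. The two orders agree when $k\asymp n$. We expect the lower order to be correct throughout the intermediate range, but we have not proved this.

## Appendix A. Proof of Lemma 4.3

Put $s=2m$, $\eta=(\log n)/s=o(1)$ and $\nu=a_m^{1/s}$. Up to a constant, $\nu$ is the $L^s$ norm of $\zeta^{\mathsf T}S\zeta$, so it is a norm of $S$. Constants in this appendix may depend on $p$ and $C_1$.

**Reduction to a bilinear model.** For even $k$, a unitary change of rows gives $S=G_1^{\mathsf T}G_2+G_2^{\mathsf T}G_1$, where $G_1,G_2$ are independent standard complex Gaussian matrices of size $(k/2)\times d$. Then $\nu$ is a seminorm in each of $G_1,G_2$ when the other is fixed.

For odd $k\ge3$, write $S=S'+yy^{\mathsf T}$, where $S'$ uses $k-1$ rows. Since $\mathbb Eyy^{\mathsf T}=0$, Jensen's inequality gives $\mathbb Eh_m(S')^p\le\mathbb Eh_m(S)^p$. Eq. (4.2) gives $\mathbb Eh_m(S)\le(m+1)\mathbb Eh_m(S')$. So the hypothesis passes to $k-1$ with a larger $C_1$. Given $G_2$ and $y$, the matrix $S'$ is a centered Gaussian, and Anderson's inequality [25] gives $\mathbb Eh_m(S)^{-t}\le\mathbb Eh_m(S')^{-t}$. So the conclusion passes back to $k$. We may thus assume that $k$ is even.

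**A norm inequality.** Ehrhard's inequality [15] implies that a nonzero seminorm $\omega$ of a standard Gaussian vector has the law of $q(g)$, where $g\sim N(0,1)$ and $q$ is convex and nondecreasing. Its median is $q(0)$, and $q(0)\le\mathbb E\omega$. For $1\le s_0<s_1$ and $\sqrt{s_0/s_1}<\theta<1$, we claim that
$$
\|\omega\|_{s_0}\le(1-\theta)q(0)+\theta K^{1/s_0}\|\omega\|_{s_1},\qquad K=K(\theta,s_0/s_1).
\tag{A.1}
$$
Indeed, convexity gives $q(g)\le(1-\theta)q(0)+\theta q(g/\theta)$. The density of $g/\theta$ relative to that of $g$ is $\theta e^{(1-\theta^2)g^2/2}$, which lies in $L^{s_1/(s_1-s_0)}$. Minkowski's and Hölder's inequalities give (A.1).

**Step 1: the conditional mean.** Let $\bar\nu=\mathbb E[\nu\mid G_2]$, a seminorm of $G_2$, and let $q$ be its convex function. We have $\|\nu\|_s=1$ and $\|\bar\nu\|_{ps}\le\|\nu\|_{ps}\le1+C\eta$.

Fix $\theta_0\in(p^{-1/2},1)$. Apply (A.1) to $\nu$ given $G_2$, with exponents $s$ and $ps$, and take the $L^s$ norm in $G_2$. This gives
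$$
1\le(1-\theta_0)\|\bar\nu\|_s+\theta_0(1+C\eta),
$$
so $\|\bar\nu\|_s\ge1-C\eta$. Applying (A.1) to $\bar\nu$ now gives $q(0)\ge1-C\eta$.

Let $g_0=\sqrt{2\log n}$. Since $\mathbb P\{g>g_0\}\ge n^{-2}$ and $\|\bar\nu\|_s\le1$, Markov's inequality gives $q(g_0)\le1+C\eta$. By convexity, $q(-ug_0)\ge(1+u)q(0)-uq(g_0)$ for $u\ge0$. Take $u=\sqrt{2B}$ with fixed $B\ge1$:
$$
\mathbb P\{\bar\nu<1-C\sqrt B\,\eta\}\le n^{-2B}.
\tag{A.2}
$$

**Step 2: the conditional median.** Let $q_{G_2}$ be the convex function of $\nu$ given $G_2$. By Markov's inequality, $\mathbb E[\nu^s\mid G_2]^{1/s}\le1+3B\eta$ outside probability $n^{-2B}$.

Fix a small $\theta\in(0,\frac12)$. Apply (A.1) given $G_2$, with $s_0=\theta^2s/2$ and $s_1=s$. Here $K^{1/s_0}=1+o(\eta)$, so on the same event
$$
\bar\nu\le(1-\theta)q_{G_2}(0)+\theta(1+4B\eta).
$$
If $B\ge(C/\theta)^2$, combining this with (A.2) gives
$$
\mathbb P\{q_{G_2}(0)<1-10\theta B\eta\}\le2n^{-2B}.
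$$

**Step 3: reflection.** For $g$ independent of $G_2$, both $q_{G_2}(g)$ and $q_{G_2}(-g)$ have the law of $\nu$. Their sum is at least $2q_{G_2}(0)$. Therefore
$$
\mathbb P\{\nu<1-(1+20\theta)B\eta\}\le2n^{-2B}+\mathbb P\{\nu>1+B\eta\}\le2n^{-2B}+n^{C_1+1-pB}.
$$
For large $n$, the event on the left contains $\{a_m<\epsilon_0\}$, where $\epsilon_0=n^{-(1+21\theta)B}$.

Choose $t_1\in(t,p)$, and then $\theta$ with $(1+21\theta)t_1<p$. Finally choose $B$ so large that the right side is at most $\frac12(\epsilon_0/2)^{t_1}$. Lemma 3.3 gives $\mathbb Ea_m^{-t}\le n^C$. ∎

## Appendix B. A crude inverse moment of order 3/2

Assume $k\ge24n$. Following [3], let $A_r=[x_1,\dots,x_{2r-1}]$. Let $\mathbf c_r$ be the vector of hafnians of $A_r^{\mathsf T}A_r$ with one index deleted. Put $W_r=\|\mathbf c_r\|^2$ and $V_r=\|A_r\mathbf c_r\|^2$. Then $V_1=\|x_1\|^2$ and $V_n=\sigma_{k,n}^2Z_1$.

The Fourier compression of [3, Sec. 4], adapted there from [4], proves that for $2\le r\le n$ and $u>0$,
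$$
\mathbb Ee^{-uW_r}\le\mathbb Ee^{-u\gamma_rV_{r-1}},
$$
where $\gamma_r$ is an independent Gamma variable of shape $2r-1$. Integrate against $u^{t-1}$ and use $\mathbb E\gamma_r^{-2}\le1$. This gives $\|W_r^{-1}\|_t\le\|V_{r-1}^{-1}\|_t$ for $1\le t\le2$.

Next, $V_r^{-1}\le W_r^{-1}\operatorname{tr}(A_r^*A_r)^{-1}$. Each diagonal entry of $(A_r^*A_r)^{-1}$ is the reciprocal of a Gamma variable of shape $k-2r+2$. Hence
$$
\|\operatorname{tr}(A_r^*A_r)^{-1}\|_{6n}\le\frac{2n}{k-8n}\le\frac{4n}k .
$$
Define $1/t_r=1/2+(r-1)/(6n)$, so that $3/2\le t_r\le2$. Hölder's inequality gives
$$
\|V_r^{-1}\|_{t_r}\le\frac{4n}k\,\|V_{r-1}^{-1}\|_{t_{r-1}} .
$$
Since $\|V_1^{-1}\|_2\le4n/k$, we get $\|V_n^{-1}\|_{3/2}\le(4n/k)^n$. Eq. (2.1) gives $\sigma_{k,n}^2\le(4nk)^n$, and so $\|Z_1^{-1}\|_{3/2}\le(16n^2)^n$. ∎
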